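\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}

\title{A Maximum Principle Proof of the Boundary Layer Expansions for Poisson--Boltzmann Type Equations in General Bounded Smooth Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the two theorems of Lyu and Lin on boundary layers for Poisson--Boltzmann (PB) type equations with a small parameter $\epsilon$ and a Robin boundary condition. The harder theorem concerns the nonlocal charge-conserving PB (CCPB) equation. For this equation we prove an elementary estimate: if a bounded function satisfies the boundary condition, has zero total flux and has a small residual, then its uniform distance from the solution is at most a constant times that residual. The constant does not depend on $\epsilon$. One application of this estimate to an explicit approximate solution replaces the blow-up limits, the moving plane arguments and the indirect analysis of the bulk potential in the original proof. It also improves the remainders from $o(\sqrt\epsilon)$ to $\OO(\epsilon)$ for the potential and from $o(1)$ to $\OO(\sqrt\epsilon)$ for the electric field, uniformly in a fixed neighborhood of the boundary.
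\end{abstract}

\section{Introduction}

An electrolyte screens a charged wall by forming an electric double layer, whose thickness is comparable to the Debye length. At equilibrium, the electric potential is commonly modeled in one of two ways:
\begin{itemize}
\item by a classical or modified Poisson--Boltzmann (PB) equation, if the bulk concentrations are prescribed;
\item by the charge-conserving PB (CCPB) equation, if the total amount of each ion species is prescribed (cf.~\cite{LLHLL11,Wan}).
\end{itemize}
When the Debye length is small, both models are singularly perturbed and their solutions have boundary layers.

The first model has the form
\begin{equation}\label{PB}
-\epsilon\Delta\phi_\epsilon=f(\phi_\epsilon)\quad\text{in }\Omega,
\end{equation}
where the charge density $f$ is subject to two conditions.
\begin{itemize}
\item[(A1)] $f\in\C^\infty(\R)$ and $f'<0$ on $\R$.
\item[(A2)] $f(\phi^*)=0$ for some (necessarily unique) $\phi^*\in\R$.
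\end{itemize}
The second model is
\begin{equation}\label{CCPB}
-\epsilon\Delta\phi_\epsilon=\sum_{i=1}^I\frac{m_iz_ie^{-z_i\phi_\epsilon}}{\int_\Omega e^{-z_i\phi_\epsilon}\dd x}\quad\text{in }\Omega,
\end{equation}
with total concentrations $m_i>0$ and valences $z_i\ne0$ that satisfy the neutrality condition
\begin{equation}\label{neutral}
\sum_{i=1}^Im_iz_i=0.
\end{equation}
The domain may have holes.
\begin{itemize}
\item[(A3)] $\Omega=\Omega_0\setminus\bigcup_{k=1}^K\overline\Omega_k\subset\R^d$ with $d\ge2$ and $K\ge0$, where the $\Omega_k$ are bounded smooth domains and $\overline\Omega_1,\dots,\overline\Omega_K$ are disjoint subsets of $\Omega_0$.
\end{itemize}
Both equations are supplemented with the Robin condition
\begin{equation}\label{Robin}
\phi_\epsilon+\gamma_k\sqrt\epsilon\,\partial_\nu\phi_\epsilon=\phi_{bd,k}\quad\text{on }\partial\Omega_k,\quad k=0,\dots,K,
\end{equation}
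where $\phi_{bd,k}\in\R$ and $\gamma_k\ge0$ are constants and $\nu$ is the unit outer normal of $\Omega$. The value $\gamma_k=0$ gives the Dirichlet condition. Solvability is standard for \eqref{PB}; for \eqref{CCPB} see \cite{Lee14}. We are concerned only with the behavior of the solution as $\epsilon\to0^+$.

Let $\delta(x)=\dist(x,\partial\Omega)$. We fix $r>0$ so small that $(p,s)\mapsto p-s\nu_p$ is a diffeomorphism from $\partial\Omega\times[0,2r]$ onto $\{x\in\overline\Omega:\delta(x)\le2r\}$, with $\delta(p-s\nu_p)=s$. We write $H(p)$ for the mean curvature of $\partial\Omega$, positive when $\Omega$ is a ball. For $T>0$, $0<\beta<1/2$ and $\epsilon$ so small that $T\sqrt\epsilon\le\epsilon^\beta\le r$, the domain splits into
\begin{itemize}
\item Region I: $\Omega_{k,T,\epsilon}=\{p-t\sqrt\epsilon\nu_p: p\in\partial\Omega_k,\ 0\le t\le T\}$,
\item Region II: $\Omega_{k,T,\epsilon,\beta}=\{p-t\sqrt\epsilon\nu_p: p\in\partial\Omega_k,\ T\le t\le\epsilon^{(2\beta-1)/2}\}$,
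\item Region III: $\Omega_{\epsilon,\beta}=\{x\in\Omega:\delta(x)\ge\epsilon^\beta\}$.
\end{itemize}
Boundary layers for \eqref{CCPB} in one dimension were analyzed in \cite{LLHLL11,LLHLL16}. In general domains, Lyu and Lin \cite[Theorems 1 and 2]{LL} obtained, for both equations, second-order expansions in Region I and exponential estimates in Regions II and III. The recent spectral study \cite{LL26} builds on those results. Our purpose is to prove the two theorems of \cite{LL} by a simpler argument, and we state them in the sharper form that this argument gives.

The expansion for \eqref{PB} is built from the solutions on $[0,\infty)$ of
\begin{alignat}{3}
&u_k''+f(u_k)=0,&\qquad&u_k(0)-\gamma_ku_k'(0)=\phi_{bd,k},&\qquad&u_k(\infty)=\phi^*,\label{u}\\
&v_k''+f'(u_k)v_k=u_k',&&v_k(0)-\gamma_kv_k'(0)=0,&&v_k(\infty)=0.\label{v}
\end{alignat}

\begin{theorem}\label{thm1}
Assume (A1)--(A3), and let $\phi_\epsilon\in\C^2(\overline\Omega)$ solve \eqref{PB} and \eqref{Robin}. Problems \eqref{u} and \eqref{v} are uniquely solvable, and there are constants $\epsilon^*,M,M'>0$ such that the following hold for $0<\epsilon<\epsilon^*$.
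\begin{itemize}
\item[(a)] For all $k$, $p\in\partial\Omega_k$ and $0\le t\le r/\sqrt\epsilon$,
\begin{align*}
\big|\phi_\epsilon(p-t\sqrt\epsilon\nu_p)-u_k(t)-\sqrt\epsilon(d-1)H(p)v_k(t)\big|&\le M'\epsilon,\\
\Big|\nabla\phi_\epsilon(p-t\sqrt\epsilon\nu_p)+\Big(\frac{u_k'(t)}{\sqrt\epsilon}+(d-1)H(p)v_k'(t)\Big)\nu_p\Big|&\le M'\sqrt\epsilon.
\end{align*}
\item[(b)] For all $x\in\overline\Omega$,
\[
|\phi_\epsilon(x)-\phi^*|+\sqrt\epsilon\,|\nabla\phi_\epsilon(x)|\le M'\exp\big(-M\delta(x)/\sqrt\epsilon\big).
\]
In particular, the left side is at most $M'\exp(-Mt)$ at the point $p-t\sqrt\epsilon\nu_p$ of Region II, and at most $M'\exp(-M\epsilon^{(2\beta-1)/2})$ in Region III.
\end{itemize}
\end{theorem}

We turn to \eqref{CCPB}. For $\psi\in\C(\overline\Omega)$ put
\[
\F_\psi(s)=\sum_{i=1}^I\frac{m_iz_ie^{-z_is}}{\int_\Omega e^{-z_i\psi}\dd x},\qquad s\in\R,
\]
so that the equation reads $-\epsilon\Delta\phi_\epsilon=f_\epsilon(\phi_\epsilon)$ with $f_\epsilon:=\F_{\phi_\epsilon}$. The expansion now involves two real numbers $\phi_0^*$ and $Q$, which the theorem specifies. By \eqref{neutral}, the function
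\[
f_0(s)=\frac1{|\Omega|}\sum_{i=1}^Im_iz_ie^{-z_i(s-\phi_0^*)}
\]
satisfies (A1)--(A2) with zero $\phi_0^*$. Let $u_k,v_k$ solve \eqref{u}--\eqref{v} with $(f,\phi^*)=(f_0,\phi_0^*)$, and set
\begin{gather}
\hat m_i=\frac{m_i}{|\Omega|}\sum_{k=0}^K|\partial\Omega_k|\int_0^\infty\big(1-e^{-z_i(u_k(t)-\phi_0^*)}\big)\dd t,\label{mhat}\\
\hat f_1(s)=\frac1{|\Omega|}\sum_{i=1}^I\hat m_iz_ie^{-z_i(s-\phi_0^*)},\qquad
\hat F_1(s)=\int_{\phi_0^*}^s\hat f_1(\tau)\dd\tau,\qquad f_1=-Qf_0'+\hat f_1.\notag
\end{gather}
The nonlocal terms contribute a third profile:
\begin{equation}\label{w}
w_k''+f_0'(u_k)w_k=-f_1(u_k),\qquad w_k(0)-\gamma_kw_k'(0)=0,\qquad w_k(\infty)=Q.
\end{equation}

\begin{theorem}\label{thm2}
Assume (A3) with $K\ge1$ and \eqref{neutral}, and suppose that the $\phi_{bd,k}$ are not all equal. Let $\phi_\epsilon\in\C^2(\overline\Omega)$ solve \eqref{CCPB} and \eqref{Robin}. There is exactly one $\phi_0^*\in\R$ for which
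\begin{equation}\label{phi0}
\sum_{k=0}^K|\partial\Omega_k|u_k'(0)=0,
\end{equation}
and it lies strictly between $\min_k\phi_{bd,k}$ and $\max_k\phi_{bd,k}$. With this $\phi_0^*$, define
\begin{equation}\label{Q}
Q=\frac{\displaystyle\sum_{k=0}^K\frac{|\partial\Omega_k|\hat F_1(u_k(0))+\HH_k\int_0^\infty u_k'^2\dd t}{u_k'(0)+\gamma_kf_0(u_k(0))}}{\displaystyle\sum_{k=0}^K\frac{|\partial\Omega_k|f_0(u_k(0))}{u_k'(0)+\gamma_kf_0(u_k(0))}},
\qquad\HH_k=(d-1)\int_{\partial\Omega_k}H\dd S.
\end{equation}
The profiles $u_k,v_k,w_k$ exist and are unique, and there are constants $\epsilon^*,M,M'>0$ such that the following hold for $0<\epsilon<\epsilon^*$.
\begin{itemize}
\item[(a)] For all $k$, $p\in\partial\Omega_k$ and $0\le t\le r/\sqrt\epsilon$,
\begin{align}
\big|\phi_\epsilon(p-t\sqrt\epsilon\nu_p)-u_k(t)-\sqrt\epsilon\,[(d-1)H(p)v_k(t)+w_k(t)]\big|&\le M'\epsilon,\label{a1}\\
\Big|\nabla\phi_\epsilon(p-t\sqrt\epsilon\nu_p)+\Big(\frac{u_k'(t)}{\sqrt\epsilon}+(d-1)H(p)v_k'(t)+w_k'(t)\Big)\nu_p\Big|&\le M'\sqrt\epsilon.\label{a2}
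\end{align}
Moreover, $f_\epsilon$ has a unique zero $\phi_\epsilon^*$, and $|\phi_\epsilon^*-\phi_0^*-\sqrt\epsilon\,Q|\le M'\epsilon$.
\item[(b)] For all $x\in\overline\Omega$,
\begin{equation}\label{b}
|\phi_\epsilon(x)-\phi_\epsilon^*|+\sqrt\epsilon\,|\nabla\phi_\epsilon(x)|\le M'\exp\big(-M\delta(x)/\sqrt\epsilon\big).
\end{equation}
In particular, the left side obeys the bounds of Theorem \ref{thm1}(b) in Regions II and III.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:deg}
If $\phi_{bd,k}=\phi_0^*$ for some $k$, then $u_k$ is constant and the $k$th terms in \eqref{Q} have the form $0/0$. They are to be read as $0$ in the numerator and as $|\partial\Omega_k|\lambda_*/(1+\gamma_k\lambda_*)$ in the denominator, where $\lambda_*=\sqrt{-f_0'(\phi_0^*)}$. The proof covers this case.
\end{remark}

\begin{remark}
In \cite{LL}, parts (a) are stated for $0\le t\le T$, with $o(\sqrt\epsilon)$ and $o(1)$ in place of $M'\epsilon$ and $M'\sqrt\epsilon$. Here $\epsilon^*,M,M'$ depend on neither $T$ nor $\beta$. The algebraic system that characterizes $\phi_0^*$ in \cite{LL} appears below as \eqref{alg}.
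\end{remark}

The formulas of \cite{LL} for the total ionic charge follow with improved remainders.

\begin{corollary}\label{cor}
In the setting of either theorem, let $\varrho_\epsilon=-\epsilon\Delta\phi_\epsilon$ be the charge density and put
\[
S_k(t)=\sqrt\epsilon\,|\partial\Omega_k|u_k'(t)+\epsilon\big[\HH_k(v_k'(t)-tu_k'(t))+|\partial\Omega_k|w_k'(t)\big],
\]
with $w_k=0$ for \eqref{PB}. For fixed $T$ and $\beta$, the integrals of $\varrho_\epsilon$ over $\Omega_{k,T,\epsilon}$, $\Omega_{k,T,\epsilon,\beta}$ and $\Omega_{\epsilon,\beta}$ are, respectively,
\[
S_k(0)-S_k(T)+\OO(\epsilon^{3/2}),\qquad S_k(T)+\OO(\epsilon^{3/2}),\qquad\OO\big(\sqrt\epsilon\exp(-M\epsilon^{(2\beta-1)/2})\big).
\]
\end{corollary}

To prove Theorem \ref{thm1}, we turn the claimed expansion into a function $\Phi$ on $\overline\Omega$, check that it solves the equation up to $\OO(\epsilon)$, and examine the extreme points of $\phi_\epsilon-\Phi$. Constructing an approximate solution and estimating its error is the classical approach to local problems of this kind (cf.~\cite{BF,Fife,Howes}), and we claim no novelty for it. The proof in \cite{LL} instead extracts each term as a blow-up limit in a half-space and identifies it by moving plane arguments.

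The main difficulty in Theorem \ref{thm2} is that \eqref{CCPB} is invariant under addition of constants. As a result, a residual of size $\epsilon$ does not determine the bulk potential to order $\sqrt\epsilon$ (see the Final Remark). In \cite{LL}, this is overcome by a compactness argument, followed by a separate second-order analysis which shows by contradiction that $(\phi_\epsilon^*-\phi_0^*)/\sqrt\epsilon$ is bounded. We choose $\phi_0^*$ and $Q$ at the outset so that $\Phi$, like $\phi_\epsilon$, has exactly zero total flux. Then $\phi_\epsilon-\Phi$ vanishes somewhere, and the nonlocal equation controls its oscillation (Proposition \ref{prop:nonlocal}). No a priori bound on $\phi_\epsilon$ or $\phi_\epsilon^*$ is needed, and no subsequence is taken.

Two ingredients of this argument come from earlier work. The sign of the nonlocal term at an extreme point of a single solution is used in \cite[Proposition 3.1]{LL}; see also \cite{Lee14}. The flux balance is used in \cite{LL} to identify $\phi_0^*$ and $Q$ once the expansions are known. Our contribution is to combine them into an estimate for the difference of two functions. A linear $L^2$ counterpart is the resolvent bound on the orthogonal complement of the first eigenfunction in \cite[Corollary 1]{LL26}. For other equations with a single nonlocal coefficient, boundary layers have been studied by barrier methods and refined expansions in \cite{LWY,LMWY,LMY}.

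We use no result of \cite{LL} or \cite{LL26}. Besides calculus, the proofs rely on the formulas \eqref{geom} for the distance function and on the standard local $L^q$ estimate \eqref{Lq} with Morrey's inequality.

The following notation is used below.
\begin{itemize}
\item $h=\sqrt\epsilon$ is assumed small, and $\|\cdot\|$ is the maximum norm on $\overline\Omega$.
\item $C$, $\mu$ and the constants in $\OO(\cdot)$ are positive, may change from line to line, and do not depend on $\epsilon$ or on the point considered.
\item A function $y\in\C^2([0,\infty))$ is \emph{decaying} if $|y|+|y'|+|y''|\le Ce^{-\mu t}$ for some $C,\mu>0$.
\end{itemize}

Sections \ref{sec2} and \ref{sec3} prove Theorems \ref{thm1} and \ref{thm2}. Appendix \ref{appA} contains two standard linear estimates, and Appendices \ref{appB} and \ref{appC} solve the ordinary differential equations.

\section{Proof of Theorem \ref{thm1}}\label{sec2}

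So that this section also serves Theorem \ref{thm2}, we allow a perturbation of $f$. Let $f$ satisfy (A1)--(A2), let $Q\in\R$, let $\hat f_1$ be any smooth function with $\hat f_1(\phi^*)=0$, and put $f_1=-Qf'+\hat f_1$. Theorem \ref{thm1} corresponds to $Q=0$ and $\hat f_1=0$, in which case $w_k=0$ below.

By Lemma \ref{lem:u}, problem \eqref{u} has a unique solution, and $u_k-\phi^*$ is decaying. Lemma \ref{lem:lin} provides a unique decaying solution of
\[
y''+f'(u_k)y=g,\qquad y(0)-\gamma_ky'(0)=\sigma
\]
for each of the choices
\begin{equation}\label{data}
(g,\sigma)=(u_k',0)\qquad\text{and}\qquad(g,\sigma)=(-\hat f_1(u_k),-Q).
\end{equation}
We call these solutions $v_k$ and $w_k-Q$, respectively. By the same lemma, $v_k$ and $w_k$ are the unique solutions of \eqref{v} and of \eqref{w} with $f$ in place of $f_0$.

\subsection{The approximate solution $\Phi$}\label{sec:approx}

For $x=p-s\nu_p$ with $p\in\partial\Omega$ and $0\le s\le2r$, put $\kappa(x)=(d-1)H(p)$. On this set $\delta$ and $\kappa$ are smooth, and (cf.~\cite[Section 14.6]{GT})
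\begin{equation}\label{geom}
\nabla\delta=-\nu_p,\qquad\nabla\kappa\cdot\nabla\delta=0,\qquad\Delta\delta=-\kappa+\OO(s),\qquad\mathrm dx=\big(1-s\kappa+\OO(s^2)\big)\dd s\dd S_p.
\end{equation}
Fix a smooth function $\chi$ equal to $1$ on $[0,r]$ and to $0$ on $[3r/2,\infty)$. Let $b=\phi^*+hQ$ and $t=\delta(x)/h$. Define
\begin{equation}\label{Phi}
\Phi(x)=b+\chi(\delta(x))\Big[u_k(t)-\phi^*+h\big(\kappa(x)v_k(t)+w_k(t)-Q\big)\Big]
\end{equation}
if $\delta(x)\le2r$ and $p\in\partial\Omega_k$, and $\Phi(x)=b$ elsewhere. Then $\Phi$ is smooth on $\overline\Omega$, and $\|\Phi\|\le L$ for some $L$ independent of $\epsilon$. Where $\delta\le r$,
\begin{equation}\label{near}
\Phi=u_k+h(\kappa v_k+w_k),\qquad\nabla\Phi=-\big(h^{-1}u_k'+\kappa v_k'+w_k'\big)\nu_p+hv_k\nabla\kappa.
\end{equation}

\begin{lemma}\label{lem:res}
The function $\Phi$ satisfies \eqref{Robin} exactly, and
\[
h^2\Delta\Phi+f(\Phi)+hf_1(\Phi)=\OO(h^2)\quad\text{in }\overline\Omega.
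\]
\end{lemma}

\begin{proof}
The boundary condition follows from \eqref{near}, $\partial_\nu\kappa=0$ and the conditions on the profiles at $t=0$.

Where $\delta\le r$, we use \eqref{geom} and the boundedness of $tu_k'(t)$ to get
\begin{align*}
h^2\Delta\Phi&=u_k''+h(\kappa v_k''+w_k'')+h\big(u_k'+h\kappa v_k'+hw_k'\big)\Delta\delta+h^3v_k\Delta\kappa\\
&=u_k''+h(\kappa v_k''+w_k''-\kappa u_k')+\OO(h^2).
\end{align*}
Taylor's formula gives
\[
f(\Phi)+hf_1(\Phi)=f(u_k)+h\big[f'(u_k)(\kappa v_k+w_k)+f_1(u_k)\big]+\OO(h^2).
\]
In the sum, the terms of order $1$ and $h$ cancel by the equations for $u_k,v_k,w_k$.

Where $\delta\ge r$, the function $\Phi-b$ and its first two derivatives are $\OO(h^{-2}e^{-\mu r/h})=\OO(h^2)$. It therefore suffices to note that
\begin{equation}\label{bulk}
f(b)+hf_1(b)=h\big[Qf'(\phi^*)+f_1(\phi^*)\big]+\OO(h^2)=\OO(h^2),
\end{equation}
because $\hat f_1(\phi^*)=0$.
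\end{proof}

\subsection{Uniform estimate of $\phi_\epsilon-\Phi$}

The difference $E$ of two functions satisfying \eqref{Robin} obeys
\begin{equation}\label{hom}
E+\gamma_kh\,\partial_\nu E=0\quad\text{on }\partial\Omega_k,\quad k=0,\dots,K.
\end{equation}
If $E$ attains its maximum at a boundary point, then $\partial_\nu E\ge0$ there, and so $\max E\le0$. Thus a positive maximum of $E$ is attained in the interior, and so is a negative minimum.

\begin{proposition}\label{prop:local}
Let $Q=0$ and $\hat f_1=0$, and let $\phi_\epsilon$ solve \eqref{PB} and \eqref{Robin}. Then $\|\phi_\epsilon-\Phi\|=\OO(h^2)$.
\end{proposition}

\begin{proof}
Let $E=\phi_\epsilon-\Phi$ and $c_0=\min_{[-L-1,L+1]}(-f')>0$. At a positive maximum of $E$ we have $\Delta E\le0$, so Lemma \ref{lem:res} gives
\[
c_0\min\{E,1\}\le f(\Phi)-f(\Phi+E)=h^2\Delta E+\OO(h^2)\le Ch^2.
\]
For small $h$ this forces $\max E\le Ch^2$. A negative minimum is treated in the same way.
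\end{proof}

\subsection{Second-order expansion and exponential-type estimates of $\phi_\epsilon$}

The uniform estimate implies all the remaining assertions.

\begin{proposition}\label{prop:finish}
Let $g_\epsilon\in\C^1(\R)$ be strictly decreasing, with $g_\epsilon=f+hf_1+\OO(h^2)$ in $\C^1(J)$ for every compact interval $J$. Suppose that $\phi_\epsilon\in\C^2(\overline\Omega)$ satisfies $-h^2\Delta\phi_\epsilon=g_\epsilon(\phi_\epsilon)$ and \eqref{Robin}, and that $\|\phi_\epsilon-\Phi\|=\OO(h^2)$. Then, for small $h$, the function $g_\epsilon$ has a unique zero $\phi_\epsilon^*=\phi^*+hQ+\OO(h^2)$, and \eqref{a1}, \eqref{a2} and \eqref{b} hold.
\end{proposition}

\begin{proof}
Choose $J$, independent of $h$, containing $[b-1,b+1]$ and the ranges of $\Phi$ and $\phi_\epsilon$. For small $h$ we have $\omega^2\le-g_\epsilon'\le C$ on $J$ with a fixed $\omega>0$. Since $g_\epsilon(b)=\OO(h^2)$ by \eqref{bulk}, the zero $\phi_\epsilon^*$ exists and equals $b+\OO(h^2)$.

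The function $E=\phi_\epsilon-\Phi$ satisfies \eqref{hom}. By Lemma \ref{lem:res},
\[
h^2\Delta E=g_\epsilon(\Phi)-g_\epsilon(\phi_\epsilon)+\OO(h^2)=\OO(h^2).
\]
Lemma \ref{lem:grad} therefore gives $\|\nabla E\|=\OO(h)$. Now \eqref{a1} and \eqref{a2} follow from \eqref{near}.

By the mean value theorem, $y=\phi_\epsilon-\phi_\epsilon^*$ satisfies $h^2\Delta y=c(x)y$ with $\omega^2\le c\le C$. Lemma \ref{lem:exp} gives
\[
|y|+h^2|\Delta y|\le Ce^{-M\delta/h},\qquad M=\omega/\sqrt d.
\]
If $\delta(x)\ge h$, then $B_h(x)$ does not meet $\partial\Omega$, and Lemma \ref{lem:grad} yields $h|\nabla y(x)|\le Ce^{-M\delta(x)/h}$. If $\delta(x)<h$, the same bound holds because $h|\nabla\phi_\epsilon(x)|\le C$ by \eqref{a2}. This proves \eqref{b}.
\end{proof}

Theorem \ref{thm1} follows from Propositions \ref{prop:local} and \ref{prop:finish} with $Q=0$, $\hat f_1=0$ and $g_\epsilon=f$.

\section{Proof of Theorem \ref{thm2}}\label{sec3}

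We use the function $\Phi$ of \eqref{Phi} with $(f,\phi^*)=(f_0,\phi_0^*)$ and with $\hat f_1$ as in the Introduction. Section \ref{sec:const} shows that $\Phi$ has zero total flux, and Section \ref{sec:coef} shows that it solves \eqref{CCPB} up to $\OO(h^2)$. Section \ref{sec:stab} deduces that $\|\phi_\epsilon-\Phi\|=\OO(h^2)$.

\subsection{Determination of $\phi_0^*$ and $Q$}\label{sec:const}

For $f=f_0$, the function $P$ of Appendix \ref{appB} is $P(s)=P_0(s-\phi_0^*)$, where
\[
P_0(s)=\sgn(s)\Big(\frac2{|\Omega|}\sum_{i=1}^Im_i(e^{-z_is}-1)\Big)^{1/2}.
\]
Thus $P_0$ is smooth and strictly increasing, $P_0(0)=0$, and $P_0$ does not depend on $\phi_0^*$. Put $s_k=u_k(0)-\phi_0^*$. By Lemma \ref{lem:u}, $u_k'(0)=-P_0(s_k)$, so the boundary conditions in \eqref{u} and condition \eqref{phi0} become
\begin{equation}\label{alg}
s_k+\gamma_kP_0(s_k)=\phi_{bd,k}-\phi_0^*\quad(k=0,\dots,K),\qquad\sum_{k=0}^K|\partial\Omega_k|P_0(s_k)=0.
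\end{equation}
The first equations define each $s_k$ as a continuous, strictly decreasing function of $\phi_0^*$ with the sign of $\phi_{bd,k}-\phi_0^*$. Hence the last sum is continuous and strictly decreasing in $\phi_0^*$. It is positive at $\min_k\phi_{bd,k}$ and negative at $\max_k\phi_{bd,k}$. This proves the assertion of Theorem \ref{thm2} about $\phi_0^*$, whose value we now fix.

By \eqref{mhat}, \eqref{neutral}, the equation $u_k''=-f_0(u_k)$ and \eqref{phi0},
\[
|\Omega|\hat f_1(\phi_0^*)=\sum_{i=1}^I\hat m_iz_i=-\sum_{k=0}^K|\partial\Omega_k|\int_0^\infty f_0(u_k)\dd t=-\sum_{k=0}^K|\partial\Omega_k|u_k'(0)=0.
\]
The construction of Section \ref{sec2} is therefore available for every $Q\in\R$.

\begin{lemma}\label{lem:flux}
The denominator in \eqref{Q} is positive. If $Q$ is given by \eqref{Q}, then $\int_{\partial\Omega}\partial_\nu\Phi\dd S=0$.
\end{lemma}

\begin{proof}
By \eqref{near} and \eqref{phi0},
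\begin{equation}\label{flux}
-\int_{\partial\Omega}\partial_\nu\Phi\dd S=\sum_{k=0}^K\big(\HH_kv_k'(0)+|\partial\Omega_k|w_k'(0)\big).
\end{equation}
Let $\lambda_k=P_0'(s_k)>0$. If $u_k$ is not constant, formula \eqref{slope2} applied to the data \eqref{data} gives
\[
v_k'(0)=-\frac{\int_0^\infty u_k'^2\dd t}{u_k'(0)+\gamma_kf_0(u_k(0))},\qquad
w_k'(0)=\frac{Qf_0(u_k(0))-\hat F_1(u_k(0))}{u_k'(0)+\gamma_kf_0(u_k(0))}.
\]
By \eqref{lambda}, $f_0(u_k(0))=\lambda_ku_k'(0)$, so the coefficient of $Q$ here is $\lambda_k/(1+\gamma_k\lambda_k)>0$. If $u_k$ is constant, then $\lambda_k=\lambda_*$ and both sources in \eqref{data} vanish. In that case \eqref{slope1} gives $v_k'(0)=0$ and $w_k'(0)=Q\lambda_*/(1+\gamma_k\lambda_*)$, in agreement with Remark \ref{rem:deg}.

Thus every term of the denominator in \eqref{Q} is positive. The right side of \eqref{flux} equals $Q$ times that denominator minus the numerator, and so it vanishes.
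\end{proof}

\subsection{Asymptotic expansion of the nonlocal term}\label{sec:coef}

\begin{lemma}\label{lem:coef}
If $\psi=\psi_\epsilon\in\C(\overline\Omega)$ and $\|\psi-\Phi\|=\OO(h^2)$, then $\F_\psi=f_0+hf_1+\OO(h^2)$ in $\C^1(J)$ for every compact interval $J$.
\end{lemma}

\begin{proof}
Where $\delta\ge r$ we have $\Phi-b=\OO(h^2)$. At $x=p-ht\nu_p$ with $p\in\partial\Omega_k$ and $0\le t\le r/h$, we have
\[
\Phi-b=u_k(t)-\phi_0^*+\OO(he^{-\mu t}),\qquad\mathrm dx=h\big(1+\OO(ht)\big)\dd t\dd S_p.
\]
Since $u_k-\phi_0^*$ is decaying, it follows that
\[
\int_\Omega\big(e^{-z_i(\Phi-b)}-1\big)\dd x
=h\sum_{k=0}^K|\partial\Omega_k|\int_0^\infty\big(e^{-z_i(u_k-\phi_0^*)}-1\big)\dd t+\OO(h^2)
=-h|\Omega|\frac{\hat m_i}{m_i}+\OO(h^2).
\]
Replacing $\Phi$ by $\psi$ changes the integral by $\OO(h^2)$. As $b=\phi_0^*+hQ$, we obtain
\[
\frac{m_i}{\int_\Omega e^{-z_i\psi}\dd x}
=\frac{m_ie^{z_ib}}{|\Omega|\big(1-h\hat m_i/m_i+\OO(h^2)\big)}
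=\frac{e^{z_i\phi_0^*}}{|\Omega|}\big(m_i+h(m_iz_iQ+\hat m_i)\big)+\OO(h^2).
\]
Multiplying by $z_ie^{-z_is}$ and summing over $i$ proves the lemma.
\end{proof}

Lemma \ref{lem:res} and Lemma \ref{lem:coef} with $\psi=\Phi$ give
\begin{equation}\label{R}
h^2\Delta\Phi+\F_\Phi(\Phi)=\OO(h^2)\quad\text{in }\overline\Omega.
\end{equation}

\subsection{Uniform estimate of $\phi_\epsilon-\Phi$}\label{sec:stab}

The next lemma is the only place where zero flux is used.

\begin{lemma}\label{lem:ext}
Let $E\in\C^2(\overline\Omega)$ satisfy \eqref{hom} and $\int_{\partial\Omega}\partial_\nu E\dd S=0$. Then $\min E\le0\le\max E$. Moreover, $E$ has a maximum point $x^+\in\overline\Omega$ with $\Delta E(x^+)\le0$ and a minimum point $x^-\in\overline\Omega$ with $\Delta E(x^-)\ge0$.
\end{lemma}

\begin{proof}
Since $-E$ satisfies the same hypotheses, it suffices to treat the maximum. A positive maximum is attained in the interior, and then there is nothing to prove.

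Suppose instead that $E\le0$. Then $\partial_\nu E\ge0$ on each $\partial\Omega_k$. This follows from \eqref{hom} if $\gamma_k>0$, and from $E|_{\partial\Omega_k}=0=\max E$ if $\gamma_k=0$. Zero flux now forces $\partial_\nu E=0$ on $\partial\Omega$, and then $E=0$ on $\partial\Omega$ by \eqref{hom}. Thus $\max E=0$, and any boundary point $x^+$ is a maximum point with $\nabla E(x^+)=0$. By Taylor's formula, the quadratic form $D^2E(x^+)$ is nonpositive on the open half-space of inward directions. Being even and continuous, it is nonpositive everywhere, so $\Delta E(x^+)\le0$.
\end{proof}

We now prove the main estimate. It holds for every $\epsilon>0$.

\begin{proposition}\label{prop:nonlocal}
Assume \eqref{neutral}, and let $\phi_\epsilon\in\C^2(\overline\Omega)$ solve \eqref{CCPB} and \eqref{Robin}. Let $\Psi\in\C^2(\overline\Omega)$ satisfy \eqref{Robin}, $\|\Psi\|\le L$ and $\int_{\partial\Omega}\partial_\nu\Psi\dd S=0$. Put
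\[
R=\epsilon\Delta\Psi+\F_\Psi(\Psi),\qquad c_1=\frac{m_1z_1^2}{|\Omega|}e^{-(2L+1)|z_1|}.
\]
If $\|R\|<c_1$, then $\|\phi_\epsilon-\Psi\|\le2\|R\|/c_1$.
\end{proposition}

\begin{proof}
Integrating \eqref{CCPB} over $\Omega$ and using \eqref{neutral}, we find $\int_{\partial\Omega}\partial_\nu\phi_\epsilon\dd S=0$. Hence Lemma \ref{lem:ext} applies to $E=\phi_\epsilon-\Psi$. Define probability densities $\rho_i$ and real numbers $a_i$ by
\[
\rho_i=\frac{e^{-z_i\Psi}}{\int_\Omega e^{-z_i\Psi}\dd x},\qquad e^{-z_ia_i}=\int_\Omega\rho_ie^{-z_iE}\dd x.
\]
The last integral is an average of $e^{-z_iE}$, so $\min E\le a_i\le\max E$. Also,
\[
\frac{e^{-z_i\phi_\epsilon}}{\int_\Omega e^{-z_i\phi_\epsilon}\dd x}=\frac{\rho_ie^{-z_iE}}{\int_\Omega\rho_ie^{-z_iE}\dd x}=\rho_ie^{-z_i(E-a_i)}.
\]
Subtracting the equations for $\phi_\epsilon$ and $\Psi$ therefore gives
\begin{equation}\label{key}
\epsilon\Delta E+R=\sum_{i=1}^Im_i\rho_i\,G_i(E-a_i)\quad\text{in }\overline\Omega,\qquad G_i(s):=z_i(1-e^{-z_is}).
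\end{equation}
Whatever the sign of $z_i$, we have $G_i(0)=0$ and $G_i'(s)=z_i^2e^{-z_is}>0$. Since $\rho_1\ge e^{-2L|z_1|}/|\Omega|$, we also have $m_1\rho_1|G_1(s)|\ge c_1\min\{|s|,1\}$.

At $x^+$, every term of the sum in \eqref{key} is nonnegative and the left side is at most $\|R\|$. At $x^-$, every term is nonpositive and the left side is at least $-\|R\|$. Keeping only the term $i=1$, we get
\[
c_1\min\{\max E-a_1,\,1\}\le\|R\|,\qquad c_1\min\{a_1-\min E,\,1\}\le\|R\|.
\]
Since $\|R\|<c_1$, both $\max E-a_1$ and $a_1-\min E$ are at most $\|R\|/c_1$. Adding these bounds and using $\min E\le0\le\max E$, we conclude that
\[
\|E\|\le\max E-\min E\le2\|R\|/c_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The number $\phi_0^*$ and the profiles were obtained above. By Lemmas \ref{lem:res} and \ref{lem:flux} and by \eqref{R}, Proposition \ref{prop:nonlocal} applies to $\Psi=\Phi$ for small $h$ and gives $\|\phi_\epsilon-\Phi\|=\OO(h^2)$. Lemma \ref{lem:coef} with $\psi=\phi_\epsilon$ then shows that $f_\epsilon=f_0+hf_1+\OO(h^2)$ in $\C^1$ on compact intervals. Since $f_\epsilon'<0$, Proposition \ref{prop:finish} with $g_\epsilon=f_\epsilon$ yields (a) and (b).
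\end{proof}

\subsection{Proof of Corollary \ref{cor}}

For $0\le t\le r/h$, let $N_k(t)$ be the integral of $\epsilon\nabla\phi_\epsilon\cdot\nabla\delta$ over the surface $\{p-ht\nu_p:p\in\partial\Omega_k\}$. Put $t_\epsilon=\epsilon^{(2\beta-1)/2}$. By the divergence theorem, the three integrals in the corollary equal $N_k(0)-N_k(T)$, $N_k(T)-N_k(t_\epsilon)$ and $\sum_kN_k(t_\epsilon)$. For fixed $t$, the area element of the surface is $(1-ht\kappa+\OO(h^2))\dd S_p$ by \eqref{geom}, so \eqref{a2} gives $N_k(t)=S_k(t)+\OO(h^3)$. Finally, \eqref{b} gives $|N_k(t_\epsilon)|\le Che^{-Mt_\epsilon}$, which is $\OO(h^3)$. \qed

\section*{Final Remark}

The flux hypothesis cannot be dropped from Proposition \ref{prop:nonlocal}. The proofs of Lemma \ref{lem:res} and of \eqref{R} do not use the value of $Q$. Every $Q\in\R$ thus gives a function that satisfies \eqref{Robin} and solves \eqref{CCPB} up to $\OO(\epsilon)$, although two such functions differ by order $\sqrt\epsilon$ in the bulk. This loss of a factor $\sqrt\epsilon$ matches the small first eigenvalue of the linearized CCPB operator found in \cite{LL26}. The single condition $\int_{\partial\Omega}\partial_\nu\Phi\dd S=0$ removes the loss and selects the value \eqref{Q}.

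\section*{Conclusion}

Both boundary layer theorems of \cite{LL} follow from the bound $\|\phi_\epsilon-\Phi\|=\OO(\epsilon)$ for one explicit function $\Phi$. For the local equation, this bound is the usual maximum principle. For the CCPB equation, it comes from evaluating the identity \eqref{key} at two points, once $\Phi$ has been given the same total flux as the solution.

\appendix

\section{Exponential-type and gradient estimates}\label{appA}

Both estimates are standard. We include their derivations to show how the constants depend on $h$.

\begin{lemma}\label{lem:exp}
Let $y\in\C^2(\overline\Omega)$ satisfy $h^2\Delta y=c(x)y$ with $c\ge\omega^2$, where $\omega>0$. Then $|y|\le2d\|y\|e^{-M\delta/h}$ in $\overline\Omega$, with $M=\omega/\sqrt d$.
\end{lemma}

\begin{proof}
Fix $x_0\in\Omega$, let $B$ be the ball with center $x_0$ and radius $\delta_0=\delta(x_0)$, and put
\[
W(x)=2\|y\|e^{-M\delta_0/h}\sum_{j=1}^d\cosh\frac{\omega(x^j-x_0^j)}h.
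\]
At each point of $\partial B$, some $|x^j-x_0^j|$ is at least $\delta_0/\sqrt d$, so $W\ge\|y\|$ there. Since $h^2\Delta W=\omega^2W\le cW$, the functions $Z=\pm y-W$ satisfy $h^2\Delta Z\ge cZ$ and have no positive interior maximum. Hence $|y(x_0)|\le W(x_0)$.
\end{proof}

For the gradient we use the local $L^q$ estimate of Agmon, Douglis and Nirenberg \cite[Section 15]{ADN} in the following form. Let $D=\{\xi=(\xi',\xi^d)\in B_1(0):\xi^d>\eta(\xi')\}$, where $\eta$ is smooth, $\eta(0)\le0$ and $|\nabla^j\eta|\le1$ for $j=1,2,3$. Let $\gamma\ge0$ and $1<q<\infty$. If $Y\in\C^2(\overline D)$ satisfies $Y+\gamma\partial_\nu Y=0$ on the possibly empty set $\partial D\cap B_1(0)$, then
\begin{equation}\label{Lq}
\|Y\|_{W^{2,q}(D\cap B_{1/2}(0))}\le C(d,q,\gamma)\big(\|Y\|_{L^q(D)}+\|\Delta Y\|_{L^q(D)}\big).
\end{equation}

\begin{lemma}\label{lem:grad}
There are $C,h_0>0$, depending only on $\Omega$ and the $\gamma_k$, with the following property. If $0<h<h_0$, $x\in\overline\Omega$, and $y\in\C^2(\overline\Omega)$ satisfies \eqref{hom} on $\partial\Omega\cap B_h(x)$, then
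\[
h|\nabla y(x)|\le C\sup_{\Omega\cap B_h(x)}\big(|y|+h^2|\Delta y|\big).
\]
\end{lemma}

\begin{proof}
For small $h$, the ball $B_h(x)$ meets at most one $\partial\Omega_k$. Dilation by $1/h$ multiplies the $j$th derivatives of a local graph of $\partial\Omega$ by $h^{j-1}$. Hence, after a rotation, $D=h^{-1}(\Omega-x)\cap B_1(0)$ has the form above, for all $h$ below a threshold independent of $x$. Apply \eqref{Lq} with $q=2d$ to $Y(\xi)=y(x+h\xi)$. Morrey's inequality on the fixed cone $\{|\xi'|<\xi^d\}\cap B_{1/2}(0)\subset D$ then bounds $|\nabla Y(0)|=h|\nabla y(x)|$ as claimed.
\end{proof}

\section{Properties of the solution to \eqref{u}}\label{appB}

This appendix and the next recover the facts that we need from \cite[Appendices B--D]{LL}, by reduction to first-order equations. We omit the index $k$. Let $f$ satisfy (A1)--(A2), and define
\[
P(s)=\sgn(s-\phi^*)\Big(-2\int_{\phi^*}^sf(\tau)\dd\tau\Big)^{1/2}
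=(s-\phi^*)\Big(-2\int_0^1(1-\tau)f'\big(\phi^*+\tau(s-\phi^*)\big)\dd\tau\Big)^{1/2}.
\]
The second expression shows that $P$ is smooth and that $P'(\phi^*)=\sqrt{-f'(\phi^*)}$. The first gives $PP'=-f$. Hence $P'>0$ on $\R$.

\begin{lemma}\label{lem:u}
Problem \eqref{u} has a unique solution $u$. It satisfies $u'=-P(u)$, and $u-\phi^*$ is decaying.
\end{lemma}

\begin{proof}
The map $s\mapsto s+\gamma P(s)$ is an increasing bijection of $\R$. Let $u(0)$ be the preimage of $\phi_{bd}$, and solve $u'=-P(u)$. The solution stays in the compact interval with endpoints $u(0)$ and $\phi^*$, on which $P'\ge\mu>0$. Thus $|u-\phi^*|\le Ce^{-\mu t}$, and the same bound follows for $u'=-P(u)$ and $u''=P'(u)P(u)=-f(u)$. Also $u(0)-\gamma u'(0)=\phi_{bd}$, so $u$ solves \eqref{u}.

The difference $y$ of two solutions satisfies
\begin{equation}\label{uniq}
y''=c(t)y\quad\text{with }c>0,\qquad y(0)=\gamma y'(0),\qquad y(\infty)=0.
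\end{equation}
The equation excludes a positive maximum at $t>0$. A maximum at $t=0$ has $y'(0)\le0$, and hence $y(0)\le0$. Therefore $y\le0$. The same applies to $-y$, so $y=0$.
\end{proof}

\section{Properties of the solutions to \eqref{v} and \eqref{w}}\label{appC}

Let $u$ be as in Lemma \ref{lem:u}, and put $\lambda(t)=P'(u(t))$. This function is bounded above and below by positive constants. From $u'=-P(u)$ and $PP'=-f$ we get
\begin{equation}\label{lambda}
\lambda u'=f(u)=-u'',\qquad\lambda'-\lambda^2=f'(u).
\end{equation}
The second identity gives the factorization
\[
y''+f'(u)y=\Big(\frac{\mathrm d}{\mathrm dt}-\lambda\Big)\Big(\frac{\mathrm d}{\mathrm dt}+\lambda\Big)y.
\]

\begin{lemma}\label{lem:lin}
Let $\sigma\in\R$, and let $g$ be continuous with $|g(t)|\le Ce^{-\mu t}$. The problem
\[
y''+f'(u)y=g,\qquad y(0)-\gamma y'(0)=\sigma,\qquad y(\infty)=0
\]
has a unique solution, and this solution is decaying. It satisfies
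\begin{equation}\label{slope1}
y'(0)=\frac{\zeta(0)-\lambda(0)\sigma}{1+\gamma\lambda(0)},\qquad\text{where}\quad\zeta(t)=-\int_t^\infty e^{-\int_t^s\lambda}\,g(s)\dd s.
\end{equation}
If $u$ is not constant, then
\begin{equation}\label{slope2}
y'(0)=-\frac{\int_0^\infty u'g\dd t+\sigma f(u(0))}{u'(0)+\gamma f(u(0))}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\mu<\inf\lambda$. The function $\zeta$ satisfies $\zeta'-\lambda\zeta=g$ and $|\zeta|\le Ce^{-\mu t}$. Define
\[
y(t)=\frac{\sigma+\gamma\zeta(0)}{1+\gamma\lambda(0)}\,e^{-\int_0^t\lambda}+\int_0^te^{-\int_s^t\lambda}\,\zeta(s)\dd s.
\]
Then $y'+\lambda y=\zeta$. This gives the differential equation by the factorization, and at $t=0$ it gives the boundary condition and \eqref{slope1}. The formula shows that $|y|\le Ce^{-\mu t}$, and the two differential equations for $y$ give the same bound for $y'$ and $y''$. The difference of two solutions satisfies \eqref{uniq}, so the solution is unique.

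If $u$ is not constant, then $u'(0)\ne0$. By \eqref{lambda}, $u'(s)=u'(0)e^{-\int_0^s\lambda}$ and $\lambda(0)u'(0)=f(u(0))$. Multiplying the numerator and denominator in \eqref{slope1} by $u'(0)$ gives \eqref{slope2}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} {\sc S. Agmon, A. Douglis and L. Nirenberg}, {\em Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions. I}, Comm. Pure Appl. Math., 12 (1959), pp.~623--727.

\bibitem{BF} {\sc M. S. Berger and L. E. Fraenkel}, {\em On the asymptotic solution of a nonlinear Dirichlet problem}, J. Math. Mech., 19 (1969/70), pp.~553--585.

\bibitem{Fife} {\sc P. C. Fife}, {\em Semilinear elliptic boundary value problems with small parameters}, Arch. Rational Mech. Anal., 52 (1973), pp.~205--232.

\bibitem{GT} {\sc D. Gilbarg and N. S. Trudinger}, {\em Elliptic Partial Differential Equations of Second Order}, 2nd ed., Classics in Mathematics, Springer, 2001.

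\bibitem{Howes} {\sc F. A. Howes}, {\em Robin and Neumann problems for a class of singularly perturbed semilinear elliptic equations}, J. Differential Equations, 34 (1979), pp.~55--73.

\bibitem{Lee14} {\sc C.-C. Lee}, {\em The charge conserving Poisson--Boltzmann equations: Existence, uniqueness, and maximum principle}, J. Math. Phys., 55 (2014), 051503.

\bibitem{LLHLL11} {\sc C.-C. Lee, H. Lee, Y. Hyon, T.-C. Lin and C. Liu}, {\em New Poisson--Boltzmann type equations: one-dimensional solutions}, Nonlinearity, 24 (2011), pp.~431--458.

\bibitem{LLHLL16} {\sc C.-C. Lee, H. Lee, Y. Hyon, T.-C. Lin and C. Liu}, {\em Boundary layer solutions of charge conserving Poisson--Boltzmann equations: one-dimensional case}, Commun. Math. Sci., 14 (2016), pp.~911--940.

\bibitem{LMWY} {\sc C.-C. Lee, S.-H. Moon, Z.-A. Wang and W. Yang}, {\em Geometry effects on the boundary-layer profiles of the Keller--Segel system}, Trans. Amer. Math. Soc. (2025), doi:10.1090/tran/9528.

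\bibitem{LMY} {\sc C.-C. Lee, S.-H. Moon and W. Yang}, {\em Refined boundary layer asymptotics for elliptic equations with multiplicative nonlocal effects}, arXiv:2604.05852 (2026).

\bibitem{LWY} {\sc C.-C. Lee, Z.-A. Wang and W. Yang}, {\em Boundary-layer profile of a singularly perturbed nonlocal semi-linear problem arising in chemotaxis}, Nonlinearity, 33 (2020), pp.~5111--5141.

\bibitem{LL26} {\sc T.-C. Lin and J.-H. Lyu}, {\em Two spectral scales of the charge-conserving Poisson--Boltzmann linearization at an electroneutral boundary-layer equilibrium: PNP stability and non-neutral perturbations}, arXiv:2612.39592 (2026).

\bibitem{LL} {\sc J.-H. Lyu and T.-C. Lin}, {\em Asymptotic analysis of boundary layer solutions to Poisson--Boltzmann type equations in general bounded smooth domains}, arXiv:2506.20953 (2025).

\bibitem{Wan} {\sc L. Wan, S. Xu, M. Liao, C. Liu and P. Sheng}, {\em Self-consistent approach to global charge neutrality in electrokinetics: A surface potential trap model}, Phys. Rev. X, 4 (2014), 011042.

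\end{thebibliography}

\end{document}
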